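\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Zero sets of $\ch^p$ functions: a short proof]
{A short proof of Alexandre's theorem on zero sets of $\ch^p$ functions
in convex domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Varopoulos, Alexandre proved that in a bounded convex
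domain of finite type, a divisor whose Lelong current satisfies a Carleson
condition is the divisor of a function in some Hardy space $\ch^p$. We give a
short, self-contained proof. It uses one $\dbar$-equation for the radial
logarithmic derivative, solved with an elementary kernel that exists on every
bounded convex domain, and the sub-mean value inequality.
\end{abstract}

\maketitle

\section{Introduction and main result}

This section states the theorem and reduces it to two independent results,
which are proved in Sections \ref{sec:radial} and \ref{sec:dbar}.

\subsection{Zeros of Nevanlinna and Hardy functions}

Let $D\subset\cc^n$ be a bounded convex domain with $C^\infty$ boundary $bD$.
We assume that $0\in D$ and work, as does \cite{Ale17}, with the defining
function
\[
r(z)=\inf\{t>0,\ z\in tD\}-1 .
\]
(As is well known, the classes of functions, measures and currents below do
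not depend on this choice.) The function $r$ is convex and Lipschitz on $\cc^n$
and smooth off the origin, and $r+1$ is positively homogeneous. We put $d=|r|$,
and we write $\lambda$ or $\vol$ for Lebesgue measure and $\sigma$ for area
measure on $bD$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending
only on $D$, and $a\approx b$ means $a\lesssim b\lesssim a$.

A holomorphic function $f$ on $D$ belongs to the Hardy space $\ch^p(D)$, $p>0$,
when
\[
\sup_{0<t<1}\int_{bD}|f(t\xi)|^p\,d\sigma(\xi)<\infty .
\]
Replacing $|f|^p$ by $\log^+|f|$ gives the Nevanlinna class. The divisors of
Nevanlinna functions are characterized by the Blaschke condition. This is due to
Henkin \cite{Hen} and Skoda \cite{Sko} for strictly pseudoconvex domains, and to
Bruna, Charpentier and Dupain \cite{BCD}, Cumenge \cite{Cum2}, and Diederich and
Mazzilli \cite{DM} for convex domains of finite type. For $n>1$ the divisors of
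$\ch^p$ functions depend on $p$, even in the ball \cite{Rud}, and one looks for
sufficient conditions.

\subsection{Varopoulos' theorem and its extensions}

Varopoulos \cite{Var} obtained such a condition in strictly pseudoconvex domains
by requiring certain measures attached to the divisor to be Carleson measures.
Andersson and Carlsson \cite{AC} simplified his proof. After an incomplete
attempt by Bruna and Grellier \cite{BG}, Alexandre \cite{Ale17} proved the theorem
for convex domains of finite type. Charpentier and Dupain \cite{CD} then extended
it to lineally convex domains of finite type.

These proofs follow a common plan. One first solves $d\omega=\theta$ with a
Carleson estimate, $\theta$ being the Lelong current of the divisor. The
straight-line homotopy is not good enough for this, and a family of homotopies
must be averaged. Alexandre constructs the family from the square root of the
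Bergman metric and estimates its derivatives, while Charpentier and Dupain use
the anisotropic geometry directly. One then solves a $\dbar$-equation with
exponentially integrable boundary values, using kernels built from holomorphic
support functions such as that of \cite{DF}.

From now on $D$ is of finite type $m$. We only use that complex lines have order
of contact at most $m$ with $bD$. For $v\neq0$ and $\eps>0$ let
\[
\tau(z,v,\eps)=\sup\{t>0,\ |r(z+\alpha v)-r(z)|<\eps
\text{ for all }\alpha\in\cc\text{ with }|\alpha|<t\}.
\]
An $\eps$-extremal basis at $\xi\in bD$ is an orthonormal basis
$w_1,\dots,w_n$ in which $w_1$ is the outer normal and, for $j\geq2$, $w_j$
maximizes $\tau(\xi,\cdot,\eps)$ among the unit vectors orthogonal to
$w_1,\dots,w_{j-1}$. McNeal's polydisc \cite{McN} is
\[
\cp_\eps(\xi)=\Big\{\xi+\sum v_jw_j,\ |v_j|<\tau(\xi,w_j,\eps)\text{ for all }j\Big\}.
\]

\begin{definition}
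A finite positive measure $\mu$ on $D$ is a \emph{Carleson measure} if
\[
\|\mu\|_{W^1}=\sup_{\xi\in bD,\ \eps>0}
\frac{\mu(\cp_\eps(\xi)\cap D)}{\sigma(\cp_\eps(\xi)\cap bD)}<\infty .
\]
\end{definition}

\subsection{Main result}

Following \cite{BCD}, put $k(z,v)=d(z)/\tau(z,v,d(z))$ for $z\in D$. Since $r$ is
Lipschitz, $k(z,v)\lesssim|v|$. For currents
$\theta=\sum\theta_{ij}\,dz_i\wedge d\overline z_j$ and
$\omega=\sum\omega_j\,d\overline z_j$ with measure coefficients, we write
$\theta[u,v]=\sum\theta_{ij}u_i\overline v_j$ and
$\omega[v]=\sum\omega_j\overline v_j$.

\begin{definition}[\cite{Ale17}]
The currents $\theta$ and $\omega$ are \emph{Carleson currents} if, respectively,
\[
\|\theta\|_{W^1_{1,1}}=\sup_{u,v}
\left\|\frac{|\theta[u,v]|}{k(\cdot,u)k(\cdot,v)}\right\|_{W^1}<\infty,
\qquad
\|\omega\|_{W^1_{0,1}}=\sup_{v}
\left\|\frac{|\omega[v]|}{k(\cdot,v)}\right\|_{W^1}<\infty,
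\]
where $u$ and $v$ range over the smooth vector fields on $D$ without zeros.
\end{definition}

Evaluating $\theta$ as an alternating form on real vectors gives an equivalent
norm, because $\theta[u,v]$ is a fixed linear combination of the values of that
form on $(u,v)$ and $(iu,v)$.

\begin{theorem}[\textbf{Main Theorem}]\label{th:main}
Let $D$ be a bounded convex domain of finite type with $C^\infty$ boundary. Let
$\hat X$ be a divisor in $D$ and $\theta$ its Lelong current. If $d\cdot\theta$ is
a Carleson current, then $\hat X$ is the divisor of a function $f\in\ch^p(D)$ for
some $p>0$.

More precisely, there is $c>0$, depending only on $D$, such that the function
$\xi\mapsto\sup_{0<t<1}|f(t\xi)|$ belongs to $L^p(bD)$ whenever
$p\,\|d\cdot\theta\|_{W^1_{1,1}}<c$.
\end{theorem}

The first assertion is the main theorem of \cite{Ale17}. Our argument relies on
convexity, so it does not give the lineally convex case of \cite{CD}.

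\subsection{Scheme of the proof}

We solve the $\dbar$-equation first and integrate along rays afterwards. Let
$R=\sum z_j\,\partial/\partial z_j$ be the radial derivative. The two steps are
the following.

\begin{theorem}\label{th:radial}
Let $u\in C^1(D)$ be plurisubharmonic. Assume that $|Ru|\le\psi+C_0$ almost
everywhere, where $C_0\geq0$ is a constant and $\nu=\psi\lambda$ is a Carleson
measure. Then $u^*(\xi)=\sup_{0<t<1}u(t\xi)$ satisfies $\exp(pu^*)\in L^1(bD)$
for all $p>0$ with $p\,\|\nu\|_{W^1}<c$, where $c>0$ depends only on $D$.
\end{theorem}

\begin{theorem}\label{th:dbar}
Let $U\in L^1_{\rm loc}(D)$ be such that $d\cdot\dbar U$ is a Carleson current.
Then there is a holomorphic function $h$ on $D$ such that
\[
\big\|\,|U-h|\,\lambda\,\big\|_{W^1}\lesssim\|d\cdot\dbar U\|_{W^1_{0,1}} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
The second Cousin problem is solvable on a convex domain, so $\hat X$ is the
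divisor of some holomorphic function $F$, and
$\theta=\frac i\pi\partial\dbar\log|F|$. The function $U=RF/F=2R\log|F|$ is
locally integrable, and
\[
\dbar U[v]=-2\pi i\sum_j z_j\,\theta[\partial_j,v],
\]
where $\partial_1,\dots,\partial_n$ are the constant coordinate fields. Since
$|z_j|\lesssim1$ and $k(\cdot,\partial_j)\lesssim1$, we get
$\|d\cdot\dbar U\|_{W^1_{0,1}}\lesssim\|d\cdot\theta\|_{W^1_{1,1}}$. Take $h$ from
Theorem \ref{th:dbar} and put
\[
f(z)=F(z)\exp\left(-\int_0^1\frac{h(tz)-h(0)}{t}\,dt\right).
\]
Then $f$ is holomorphic, its divisor is $\hat X$, and $Rf/f=U-h+h(0)$. The smooth
plurisubharmonic function $u=\log(1+|f|^2)$ satisfies
\[
|Ru|=\frac{|f|\,|Rf|}{1+|f|^2}\le|U-h|+|h(0)|
\]
almost everywhere. As $|f|\le e^u$, Theorem \ref{th:radial} concludes the proof.
\end{proof}

There is no $d$-equation to solve here. Only an upper bound for $\log|f|$ is
needed, and the sub-mean value inequality does the work of the averaged
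homotopies. Likewise, Theorem \ref{th:dbar} is an interior $L^1$ estimate that
involves no boundary values. Its kernel is obtained by averaging the functions
$(1-\langle a,z-\zeta\rangle)^{-1}$ over the polar body of $D-\zeta$, so neither
Bergman kernel estimates nor a Diederich--Forn\ae ss support function is needed.
Finite type enters through the single inequality \eqref{eq:doubling}.

Several ingredients come from earlier work. The contraction of $\theta$ with $R$ is
the integrand of the straight-line homotopy used in \cite{Sko,BCD}. The geometric
facts of Subsection \ref{ss:tools} are due to McNeal \cite{McN} (see also
\cite{BCD}), and we include their short proofs. Lemma \ref{lem:moments} is a form of
the classical exponential integrability of the balayage of a Carleson measure (see
\cite{Var,AC}), which we prove by the time-ordering argument of Khas'minskii
\cite{Kha}. The integral formula is that of Berndtsson and Andersson \cite{BA}, in
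the formalism of \cite{And}. The idea of replacing a support function by a rapidly
decreasing weight is due to Cumenge \cite{Cum1,Cum2}, who used the Bergman kernel and
obtained weighted $L^1$ estimates. Related estimates for $\dbar$ with Carleson data
are in \cite{Ale11}. Testing a Carleson current on a smooth orthonormal frame is done
in \cite{Ale17} with the Bergman metric.

\section{The radial derivative}\label{sec:radial}

\subsection{Tools for convex domains of finite type}\label{ss:tools}

For $z,v\in\cc^n$ let
\[
\varphi_z(v)=\max_{|\alpha|\le1}\,r(z+\alpha v)-r(z)
=\max_{|\alpha|\le1}|r(z+\alpha v)-r(z)| .
\]
The two expressions agree because $r(z)-r(z+w)\le r(z-w)-r(z)$. The function
$\varphi_z$ is convex and invariant under $v\mapsto e^{it}v$, and
$0\le\varphi_z(v)\lesssim|v|$. The set $\{\varphi_z<\eps\}$ is the open unit ball of
the norm $v\mapsto1/\tau(z,v,\eps)$.

\begin{lemma}\label{lem:doubling}
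There is an integer $\kappa\geq1$ such that, with $A=2^\kappa$,
\begin{equation}\label{eq:doubling}
\varphi_z(2v)\le A\,\varphi_z(v)\qquad\text{for all }z,v\in\cc^n .
\end{equation}
Consequently $t\varphi_z(v)\le\varphi_z(tv)\le At^\kappa\varphi_z(v)$ for $t\ge1$.
\end{lemma}

\begin{proof}
Since $\varphi_{tz}(tv)=t\varphi_z(v)$ for $t>0$, and by continuity at $z=0$, we may
assume $z\in bD$. For $|v|=1$, Taylor's formula gives
\[
r(z+\alpha v)=\sum_{1\le i+j\le m}a_{ij}\alpha^i\overline\alpha^j+O(|\alpha|^{m+1}),
\]
and $\sum|a_{ij}|\gtrsim1$ by finite type and compactness. All norms on polynomials of
degree at most $m$ are equivalent. Hence
$\varphi_z(tv)\approx\sum|a_{ij}|t^{i+j}$ for $0<t\le t_*$, with a uniform $t_*>0$.
For $t\ge t_*/2$ we have $\varphi_z(tv)\approx t$, the lower bound coming from
convexity. This proves \eqref{eq:doubling}. The last assertion follows by convexity
and iteration.
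\end{proof}

We set
\[
\delta(z,\zeta)=\varphi_z(\zeta-z),\quad
P(z,\eps)=\{\zeta,\ \delta(z,\zeta)<\eps\},\quad
\beta(z,\eps)=\frac{\vol P(z,\eps)}{\eps}.
\]
Note that $|r(z)-r(\zeta)|\le\delta(z,\zeta)\lesssim|z-\zeta|$. In particular
$d(\zeta)\le\delta(\xi,\zeta)$ when $\xi\in bD$.

\begin{lemma}\label{lem:pseudo}
We have $\delta(z,\zeta)\approx\delta(\zeta,z)$ and
$\delta(z,w)\lesssim\delta(z,\zeta)+\delta(\zeta,w)$. Moreover
$\vol P(z,t\eps)\le t^{2n}\vol P(z,\eps)$ for $t\geq1$. Hence
$\beta(z,\eps)\approx\beta(\zeta,\eps')$ whenever
$\delta(z,\zeta)\lesssim\eps\approx\eps'$.
\end{lemma}

\begin{proof}
Convexity and \eqref{eq:doubling} give
$\varphi_z(v+w)\lesssim\varphi_z(v)+\varphi_z(w)$. Therefore
\[
\varphi_\zeta(v)\le\max_{|\alpha|\le1}\varphi_z(\zeta-z+\alpha v)+|r(z)-r(\zeta)|
\lesssim\delta(z,\zeta)+\varphi_z(v).
\]
The choice $v=z-\zeta$ gives the first claim. Exchanging $z$ and $\zeta$, we then get
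\[
\delta(z,w)\lesssim\varphi_z(\zeta-z)+\varphi_z(w-\zeta)
\lesssim\delta(z,\zeta)+\delta(\zeta,w).
\]
The volume bound follows from $\{\varphi_z<t\eps\}\subset t\{\varphi_z<\eps\}$.
\end{proof}

\begin{lemma}\label{lem:carleson}
For $\xi\in bD$ and $\eps>0$ we have
$\sigma(P(\xi,\eps)\cap bD)\lesssim\beta(\xi,\eps)$. For every positive measure $\mu$
on $D$,
\[
\|\mu\|_{W^1}\approx\sup_{\xi\in bD,\ \eps>0}
\frac{\mu(P(\xi,\eps)\cap D)}{\beta(\xi,\eps)}\gtrsim\mu(D).
\]
\end{lemma}

\begin{proof}
Let $N=1/\tau(\xi,\cdot,\eps)$ and write $v=\sum v_jw_j$ in an $\eps$-extremal basis.
The graph of $r$ lies above its tangent plane at $\xi$, so
$\varphi_\xi(v)\gtrsim|v_1|\gtrsim\varphi_\xi(v_1w_1)$. Hence
$N(v_1w_1)\lesssim N(v)$. For $j\geq2$ and $v'=\sum_{i\ge j}v_iw_i$, extremality gives
\[
N(v_jw_j)\le|v'|N(w_j)\le N(v')\le N(v)+\sum_{i<j}N(v_iw_i).
\]
By induction $N(v)\approx\max_jN(v_jw_j)$. With Lemma \ref{lem:doubling} this yields
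$P(\xi,\eps/C)\subset\cp_\eps(\xi)\subset P(\xi,C\eps)$ for a uniform $C$.

Next, write points as $t\eta$ with $t>0$ and $\eta\in bD$. Then
$d\lambda\approx t^{2n-1}dt\,d\sigma(\eta)$ and
$\delta(\eta,t\eta)\lesssim|t-1|\le\delta(\xi,t\eta)$. With $Q=P(\xi,\eps)\cap bD$,
Lemma \ref{lem:pseudo} gives, for a uniform $C$,
\begin{gather*}
\{t\eta,\ \eta\in Q,\ 1<t<1+\eps\}\subset P(\xi,C\eps),\\
P(\xi,\eps/C)\subset\{t\eta,\ \eta\in Q,\ |t-1|<\eps\}.
\end{gather*}
So $\sigma(Q)\lesssim\beta(\xi,\eps)$ for all $\eps$, and
$\sigma(Q)\approx\beta(\xi,\eps)$ for $\eps\lesssim1$. This compares the two suprema
over $\eps\le1$. Over $\eps\geq1$ both are comparable to $\mu(D)$, since
$\sigma(Q)\approx1$ there and $\overline D\subset P(\xi,\eps)\cap\cp_\eps(\xi)$ for a
fixed large $\eps$.
\end{proof}

\subsection{Integration along rays}

Let $L>1$ be a constant depending only on $D$, to be fixed in the next proof. For
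$\zeta\in D$, $\xi\in bD$ and a positive measure $\nu$ on $D$, put
\begin{gather*}
Q_\zeta=\{\xi\in bD,\ \delta(\xi,\zeta)<Ld(\zeta)\},\qquad
\beta(\zeta)=\beta(\zeta,d(\zeta)),\\
S\nu(\xi)=\int_D\mathbf 1_{Q_\zeta}(\xi)\,\frac{d\nu(\zeta)}{\beta(\zeta)} .
\end{gather*}

\begin{lemma}\label{lem:ray}
Under the hypotheses of Theorem \ref{th:radial}, we have $u^*\le C_1+C\,S\nu$ on
$bD$, where $C_1$ is a finite constant and $C$ depends only on $D$.
\end{lemma}

\begin{proof}
The function $u$ is bounded on $\frac12\overline D$, so it suffices to bound
$u(t_0\xi)$ for $\xi\in bD$ and $\frac12\le t_0<1$. Set
\[
t_j=1-A^j(1-t_0),\qquad\eps_j=\frac{1-t_j}{2A},\qquad
\Delta_j=\{w,\ \varphi_\xi(w)<\eps_j\},
\]
and let $J$ be the last index with $t_J\geq\frac12$. Then $t_j=1-2\eps_{j+1}$, and
$\Delta_j+\Delta_j\subset\Delta_{j+1}$ by \eqref{eq:doubling}. If $j\le J$,
$0<t\le t_j$ and $w\in\Delta_{j+1}$, then
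\begin{equation}\label{eq:inside}
r\big(t(\xi+w)\big)\le(1-2\eps_{j+1})(1+\eps_{j+1})-1\le-\eps_{j+1}.
\end{equation}
We may therefore define, for $j\le J$,
\[
M_j=\sup_{w\in\Delta_j}u\big(t_j(\xi+w)\big).
\]
We have $u(t_0\xi)\le M_0$. Since $\eps_{J+1}>1/(4A)$, the number $M_J$ is at most the
maximum of $u$ on the fixed compact set $\{r\le-1/(4A)\}$.

Let $j<J$ and $y\in\Delta_j$. The set $\Delta_j$ is balanced and
$y+\Delta_j\subset\Delta_{j+1}$. The sub-mean value inequality and the identity
$\frac{d}{dt}u(tz)=\frac2t\re Ru(tz)$ thus give
\begin{align*}
u\big(t_j(\xi+y)\big)
&\le\frac1{\vol\Delta_j}\int_{y+\Delta_j}u\big(t_j(\xi+w)\big)\,d\lambda(w)\\
&\le M_{j+1}+\frac4{\vol\Delta_j}\int_{t_{j+1}}^{t_j}\int_{y+\Delta_j}
|Ru|\big(t(\xi+w)\big)\,d\lambda(w)\,dt .
\end{align*}
In the last integral $\delta(\xi,\xi+w)<\eps_{j+1}$, and $t(\xi+w)$ is at Euclidean
distance $\lesssim\eps_j$ from $\xi+w$. By \eqref{eq:inside} and Lemma
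\ref{lem:pseudo}, we can fix $L$ so that $t(\xi+w)$ lies in
\[
W_j=\{\zeta\in D,\ \eps_j\le d(\zeta)\le\delta(\xi,\zeta)<L\eps_j\}.
\]
For each $t$, substitute $\zeta=t(\xi+w)$. As $t_j-t_{j+1}\lesssim\eps_j$, we obtain
\[
M_j\le M_{j+1}+4C_0(t_j-t_{j+1})+C\,\frac{\nu(W_j)}{\beta(\xi,\eps_j)} .
\]
If $\zeta\in W_j$, then $\xi\in Q_\zeta$ and $\beta(\zeta)\approx\beta(\xi,\eps_j)$.
Each $\zeta$ belongs to a bounded number of the sets $W_j$. Summing over $j<J$ gives
$M_0\le M_J+2C_0+C\,S\nu(\xi)$.
\end{proof}

\subsection{Exponential integrability}

\begin{lemma}\label{lem:moments}
There is $C$, depending only on $D$, such that for every Carleson measure $\nu$ and
every integer $l\geq1$,
\[
\int_{bD}(S\nu)^l\,d\sigma\le l!\,\big(C\|\nu\|_{W^1}\big)^l .
\]
\end{lemma}

\begin{proof}
Let $T_\zeta=\{\zeta'\in D,\ d(\zeta')\le d(\zeta),\ Q_{\zeta'}\cap
Q_\zeta\neq\emptyset\}$. If $Q_\zeta$ contains a point $\xi$, then $Q_\zeta$ and
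$T_\zeta$ lie in $P(\xi,Cd(\zeta))$. Otherwise both are empty. By Lemmas
\ref{lem:pseudo} and \ref{lem:carleson},
\[
\sigma(Q_\zeta)\lesssim\beta(\zeta),\qquad
\nu(T_\zeta)\lesssim\|\nu\|_{W^1}\,\beta(\zeta).
\]
Write $(S\nu)^l$ as an $l$-fold integral. At the cost of a factor $l!$, we may restrict
it to $d(\zeta_1)\ge\dots\ge d(\zeta_l)$. The set $\bigcap_jQ_{\zeta_j}$ is contained in
$Q_{\zeta_l}$, and it is empty unless $\zeta_{j+1}\in T_{\zeta_j}$ for all $j<l$. Hence
\[
\int_{bD}(S\nu)^l\,d\sigma\le l!\int_D\frac{d\nu(\zeta_1)}{\beta(\zeta_1)}
\int_{T_{\zeta_1}}\frac{d\nu(\zeta_2)}{\beta(\zeta_2)}\cdots
\int_{T_{\zeta_{l-1}}}\sigma(Q_{\zeta_l})\,\frac{d\nu(\zeta_l)}{\beta(\zeta_l)} .
\]
Integrate from right to left. Each step produces a factor $C\|\nu\|_{W^1}$ and cancels
the next denominator, and the last step uses $\nu(D)\lesssim\|\nu\|_{W^1}$.
\end{proof}

Summing the exponential series, we see that $\exp(pS\nu)\in L^1(bD)$ when
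$pC\|\nu\|_{W^1}<1$. Together with Lemma \ref{lem:ray}, this proves Theorem
\ref{th:radial}.

\section{The $\dbar$-equation}\label{sec:dbar}

For $\zeta\in D$, let $|v|_\zeta=1/\tau(\zeta,v,d(\zeta))=k(\zeta,v)/d(\zeta)$. This is
the norm whose open unit ball is
\[
B_\zeta=\{\varphi_\zeta<d(\zeta)\}
=\{v,\ \zeta+\alpha v\in D\text{ for all }|\alpha|\le1\}.
\]
Subsections \ref{ss:polar} and \ref{ss:formula} use only the boundedness and convexity
of $D$.

\subsection{Averages over the polar body}\label{ss:polar}

\begin{lemma}\label{lem:compare}
For $z,\zeta\in D$ and $v\in\cc^n$, we have $|v|_z\le(1+|z-\zeta|_z)\,|v|_\zeta$. In
particular the norm $|\cdot|_\zeta$ depends continuously on $\zeta$.
\end{lemma}

\begin{proof}
Let $t=|z-\zeta|_z$, which we may assume positive. The point $y=z+(z-\zeta)/t$ lies in
$\overline D$, and $z=(ty+\zeta)/(1+t)$. By convexity $B_\zeta/(1+t)\subset B_z$.
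Continuity follows by using the inequality in both directions.
\end{proof}

Write $\langle a,v\rangle=\sum a_jv_j$ and set
\[
s_\zeta(a)=\sup_{z\in D}\re\langle a,z-\zeta\rangle=s_0(a)-\re\langle a,\zeta\rangle,
\qquad K_\zeta=\{a\in\cc^n,\ s_\zeta(a)\le1\}.
\]
The polar body $K_\zeta$ is a compact convex neighborhood of $0$. By the Hahn--Banach
theorem, $\zeta+w\in\overline D$ if and only if $\re\langle a,w\rangle\le1$ for all
$a\in K_\zeta$. Thus
\begin{equation}\label{eq:dual}
|v|_\zeta=\max_{a\in K_\zeta}|\langle a,v\rangle| .
\end{equation}
Fix a smooth function $\chi:\rr\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$
on $[\frac12,\infty)$, and consider the probability density
\[
\rho(\zeta,a)=\frac{\chi(s_\zeta(a))}{\int_{\cc^n}\chi(s_\zeta(a'))\,d\lambda(a')} .
\]
It is supported in $\frac12K_\zeta$, and it is smooth in $\zeta$ because $s_\zeta(a)$ is
affine in $\zeta$. The denominator is at least $\vol(\frac14K_\zeta)$. The derivative of
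$s_\zeta(a)$ with respect to $\zeta$ in the direction $v$ is $-\re\langle a,v\rangle$,
which is bounded by $|v|_\zeta$ on $K_\zeta$. Therefore
\begin{equation}\label{eq:rho}
\rho(\zeta,a)\lesssim\frac{\mathbf 1_{K_\zeta}(a)}{\vol K_\zeta},\qquad
|d_\zeta\rho(\zeta,a)[v]|\lesssim|v|_\zeta\,\frac{\mathbf 1_{K_\zeta}(a)}{\vol K_\zeta}.
\end{equation}

\begin{lemma}\label{lem:spread}
For $\zeta\in D$ and $v\in\cc^n$,
\[
\int_{\cc^n}\frac{\rho(\zeta,a)\,d\lambda(a)}{(1+|\langle a,v\rangle|)^2}
\lesssim\frac1{1+|v|_\zeta}.
\]
\end{lemma}

\begin{proof}
The integral is at most $1$, so we may assume $|v|_\zeta\geq1$. Choose $a_0\in K_\zeta$
with $|\langle a_0,v\rangle|=|v|_\zeta$. For $0\le t\le1$ we have
$K_\zeta+ta_0\subset2K_\zeta$. Translating by $ta_0$ and averaging over $t$, we bound the
integral by a constant times
\[
\frac1{\vol K_\zeta}\int_{2K_\zeta}\int_0^1
\frac{dt}{(1+|\langle a,v\rangle-t\langle a_0,v\rangle|)^2}\,d\lambda(a).
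\]
The inner integral is at most $2/|v|_\zeta$, even if it is taken over all of $\rr$.
\end{proof}

The formula
\[
\|v\|_\zeta^2=\int_{\cc^n}|\langle a,v\rangle|^2\rho(\zeta,a)\,d\lambda(a)
\]
defines a smooth Hermitian metric on $D$, and $\|v\|_\zeta\approx|v|_\zeta$. Indeed,
$\|v\|_\zeta\le|v|_\zeta$ by \eqref{eq:dual}. Conversely, if $\|v\|_\zeta=1$, the
integral of Lemma \ref{lem:spread} is at least $\frac14$ by Jensen's inequality, so
$|v|_\zeta\lesssim1$. The Gram--Schmidt process gives a smooth orthonormal frame
$e_1,\dots,e_n$ on $D$ for this metric.

We also write $\|\omega\|_\zeta$ for the induced norm of a form $\omega$ at $\zeta$. The
unit ball of $\|\cdot\|_\zeta$ has volume comparable to $\vol B_\zeta$. So the density of
an $(n,n)$-form $\omega$ with respect to $\lambda$ has modulus comparable to
$\|\omega\|_\zeta/\vol B_\zeta$.

\subsection{The integral formula}\label{ss:formula}

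Fix an integer $M\geq2$, on which the constants may now depend. For $\zeta\in D$ and
$z\neq\zeta$ put
\[
x=|z-\zeta|_\zeta,\qquad
\ck(z,\zeta)=\frac{1}{\vol B_\zeta}\cdot\frac1{x^{2n-1}(1+x)^M}.
\]
For a Borel set $E\subset D$ let $\Psi_E(\zeta)=\int_E\ck(z,\zeta)\,d\lambda(z)$. In polar
coordinates for the norm $|\cdot|_\zeta$,
\begin{equation}\label{eq:mass}
\Psi_E(\zeta)\le\int_{\cc^n}\ck(z,\zeta)\,d\lambda(z)
=2n\int_0^\infty\frac{dx}{(1+x)^M}=\frac{2n}{M-1}.
\end{equation}
The total integral does not depend on $\zeta$, and $\ck(z,\zeta)$ is continuous in
$\zeta\neq z$. By Scheff\'e's lemma, $\Psi_E$ is continuous on $D$.

\begin{proposition}\label{prop:kernel}
Let $U\in L^1_{\rm loc}(D)$. Assume that $\dbar U$ has measure coefficients and that the
measure $\mu=\sum_j|\dbar U[e_j]|$ is finite. Then there is a holomorphic function $h$ on
$D$ such that, for every Borel set $E\subset D$,
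\[
\int_E|U-h|\,d\lambda\lesssim\int_D\Psi_E\,d\mu .
\]
\end{proposition}

\begin{proof}
All forms and differential operators below are taken in the variable $\zeta$.

\smallskip\noindent\emph{The weight.} For $z,\zeta\in D$ define
\[
G=\int_{\cc^n}\frac{\rho(\zeta,a)\,d\lambda(a)}{1-\langle a,z-\zeta\rangle},\qquad
q=\sum_{j=1}^n\left(\int_{\cc^n}
\frac{a_j\,\rho(\zeta,a)\,d\lambda(a)}{1-\langle a,z-\zeta\rangle}\right)d\zeta_j .
\]
On the support of $\rho$, the number $\alpha=\langle a,z-\zeta\rangle$ has real part at
most $\frac12$, so $3|1-\alpha|\ge1+|\alpha|$. Hence $G$ and $q$ are smooth in $\zeta$ and
holomorphic in $z$. Lemma \ref{lem:spread} and the Cauchy--Schwarz inequality give
$|G|\lesssim(1+x)^{-1/2}$. In $\dbar q$ only $\rho$ is differentiated, so
$\|\dbar q\|_\zeta\lesssim1$ by \eqref{eq:dual} and \eqref{eq:rho}. With $N=2M+5n$, the
form
\[
g=(G+\dbar q)^N=\sum_{j=0}^n\binom Nj\,G^{N-j}(\dbar q)^j
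\]
therefore satisfies
\begin{equation}\label{eq:g}
\|g\|_\zeta\lesssim|G|^{N-n}\lesssim(1+x)^{-M-2n}.
\end{equation}
By Lemma \ref{lem:compare}, $|v|_\zeta\le(1+x)|v|_z\le C_z(1+x)|v|$, with $C_z$ locally
bounded in $z$. This has two consequences. First,
$1/\dist(\zeta,bD)\le C_z(1+x)$. Second, the Euclidean coefficients of $g$ are
$O((1+x)^{-M})$. So these coefficients are bounded, locally uniformly in $z$, and they tend
to $0$ as $\zeta\to bD$.

\smallskip\noindent\emph{The singular part.} Fix $z\in D$. Using the constant metric
$\|\cdot\|_z$, put
\[
b=\partial\log\|\zeta-z\|_z^2,\qquad\Gamma=\sum_{j=0}^{n-1}b\wedge(\dbar b)^j .
\]
Lemma \ref{lem:compare} gives $x\le(1+x)|z-\zeta|_z$, and then
\[
\frac{|v|_z}{|z-\zeta|_z}\le\Big(1+\frac1{|z-\zeta|_z}\Big)|v|_\zeta
\le\Big(2+\frac1x\Big)|v|_\zeta .
\]
Hence $\|b\|_\zeta\lesssim1+1/x$ and $\|\dbar b\|_\zeta\lesssim(1+1/x)^2$. Let $H$ be the
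component of bidegree $(n,n-1)$ of $g\wedge\Gamma$. By \eqref{eq:g},
\begin{equation}\label{eq:H}
\|H\|_\zeta\lesssim(1+x)^{-M-2n}(1+1/x)^{2n-1}\le\ck(z,\zeta)\,\vol B_\zeta .
\end{equation}

\smallskip\noindent\emph{Smooth functions.} Let $\iota$ be the contraction with
$\sum(\zeta_j-z_j)\,\partial/\partial\zeta_j$, and let $\nabla=\iota-\dbar$. This is an
antiderivation with $\nabla^2=0$. Since $\iota q=1-G$, we have $g=(1-\nabla q)^N$, so
$\nabla g=0$. For $\zeta\neq z$ we have $\iota b=1$ and $\iota\dbar b=0$. Thus
$(\dbar b)^n=\iota(b\wedge(\dbar b)^n)=0$ for degree reasons, and
$\nabla\Gamma=1-(\dbar b)^n=1$. It follows that $\nabla(g\wedge\Gamma)=g$, which in bidegree
$(n,n)$ reads
\[
dH=\dbar H=-g_{n,n}\qquad(\zeta\neq z).
\]
The form $H$ tends to $0$ at $bD$. Since $G=1$ at $\zeta=z$, near that point
\[
H=b\wedge(\dbar b)^{n-1}+O(|\zeta-z|^{2-2n}).
\]
The Bochner--Martinelli form $b\wedge(\dbar b)^{n-1}$ has integral $(2\pi i)^n$ over each
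sphere $\{\|\zeta-z\|_z=\eps\}$. For $U\in C^1(\overline D)$, apply Stokes' theorem to $UH$
on $tD\setminus\{\|\zeta-z\|_z\le\eps\}$, and let $t\to1$ and $\eps\to0$. We get
\[
(2\pi i)^n\,U(z)=\int_DU\,g_{n,n}-\int_D\dbar U\wedge H .
\]
The function $h(z)=(2\pi i)^{-n}\int_DU\,g_{n,n}$ is holomorphic on $D$. By \eqref{eq:H} and
Fubini's theorem,
\begin{equation}\label{eq:smooth}
\int_E|U-h|\,d\lambda\lesssim\int_D\Psi_E(\zeta)\,\|\dbar U\|_\zeta\,d\lambda(\zeta).
\end{equation}

\smallskip\noindent\emph{The general case.} Choose $\phi\in C_c^\infty(D)$ with $\phi\geq0$
and $\int\phi\,d\lambda=1$. For $0<t<1$ put $\phi_t(y)=(1-t)^{-2n}\phi(y/(1-t))$ and
\[
U_t(\zeta)=\int_D\phi_t(w-t\zeta)\,U(w)\,d\lambda(w).
\]
Then $U_t\in C^\infty(\overline D)$, and $U_t\to U$ in $L^1_{\rm loc}(D)$ as $t\to1$. If
$\zeta\in D$ and $\phi_t(w-t\zeta)\neq0$, then $w\in t\zeta+(1-t)D$. By convexity
$tB_\zeta\subset B_w$, that is, $t|v|_w\le|v|_\zeta$. Expanding a constant vector $v$ in the
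frame $(e_j)$ shows that $|\dbar U[v]|\le|v|_w\,d\mu(w)$ as measures. Therefore
\[
\|\dbar U_t\|_\zeta\lesssim\int_D\phi_t(w-t\zeta)\,d\mu(w).
\]
By \eqref{eq:smooth}, there are holomorphic functions $h_t$, independent of $E$, such that
\[
\int_E|U_t-h_t|\,d\lambda\lesssim
\int_D\left(\int_D\Psi_E(\zeta)\,\phi_t(w-t\zeta)\,d\lambda(\zeta)\right)d\mu(w).
\]
Since $\Psi_E$ is bounded and continuous and $\mu$ is finite, the right-hand side tends to
$\int_D\Psi_E\,d\mu$ by dominated convergence. Taking $E=D$ shows that $h_t$ stays bounded in
$L^1_{\rm loc}(D)$ as $t\to1$. Along some sequence, $h_t$ therefore converges locally
uniformly to a holomorphic function $h$, and $U_t\to U$ almost everywhere. Fatou's lemma ends
the proof.
\end{proof}

\subsection{The Carleson estimate}

We now prove Theorem \ref{th:dbar}. The fields $e_j$ are smooth and have no zeros, and
$k(\cdot,e_j)\approx d$. So the measure $\mu=\sum_j|\dbar U[e_j]|$ satisfies
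$\|\mu\|_{W^1}\lesssim\|d\cdot\dbar U\|_{W^1_{0,1}}$. Let $h$ be given by Proposition
\ref{prop:kernel} with $M=2n\kappa$. Fix $\xi\in bD$ and $\eps>0$, and let
$E=P(\xi,\eps)\cap D$. By Lemma \ref{lem:carleson}, it suffices to show that
\begin{equation}\label{eq:goal}
\int_D\Psi_E\,d\mu\lesssim\|\mu\|_{W^1}\,\beta(\xi,\eps).
\end{equation}

Let $z\in E$ and $\zeta\in D$, and assume that $\eta=\delta(\xi,\zeta)$ is at least
$C_2\eps$. If the constant $C_2$ is large enough, then $\eta\lesssim\delta(\zeta,z)$ by Lemma
\ref{lem:pseudo}. We also have $d(\zeta)\le\eta$, and
$\varphi_\zeta((z-\zeta)/x)=d(\zeta)$ by the definition of $x$. Lemma \ref{lem:doubling} thus
gives
\[
1\le\frac\eta{d(\zeta)}\lesssim\frac{\varphi_\zeta(z-\zeta)}{d(\zeta)}
\lesssim\max(x,x^\kappa).
\]
Hence $x\gtrsim1$ and, by Lemma \ref{lem:pseudo},
\[
\vol P(\xi,\eta)\approx\vol P(\zeta,\eta)
\le\Big(\frac\eta{d(\zeta)}\Big)^{2n}\vol B_\zeta\lesssim(1+x)^M\vol B_\zeta .
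\]
It follows that $\ck(z,\zeta)\lesssim1/\vol P(\xi,\eta)$, so that
$\Psi_E(\zeta)\lesssim\vol E/\vol P(\xi,\eta)$.

For $\zeta\in P(\xi,C_2\eps)$ we simply use \eqref{eq:mass}. With $\eta_j=2^jC_2\eps$, Lemmas
\ref{lem:pseudo} and \ref{lem:carleson} now yield
\begin{align*}
\int_D\Psi_E\,d\mu
&\lesssim\mu\big(P(\xi,\eta_0)\cap D\big)
+\vol E\,\sum_{j\geq0}\frac{\mu\big(P(\xi,\eta_{j+1})\cap D\big)}{\vol P(\xi,\eta_j)}\\
&\lesssim\|\mu\|_{W^1}\Big(\beta(\xi,\eps)+\vol P(\xi,\eps)\sum_{j\geq0}\frac1{\eta_j}\Big)
\lesssim\|\mu\|_{W^1}\,\beta(\xi,\eps).
\end{align*}
This is \eqref{eq:goal}. Theorem \ref{th:dbar} is proved, and with it the Main Theorem.\qed

\end{document}
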